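\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\td}{\tilde d}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\data}{\mathrm{data}}

\begin{document}

\title[Parabolic measure data problems for every $p>1$]{Sharp global gradient estimates for parabolic $p$-Laplace type equations with measure data for every $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
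We prove a global Calder\'on--Zygmund type estimate for parabolic equations of $p$-Laplace type with measure data in Reifenberg flat domains. It holds for every $p>1$, including the range $p\le\frac{2n}{n+1}$ where no fundamental solution exists, and it has neither a scaling deficit nor a lower order term. As a consequence we lower, for every $p\ne2$, the power of the fractional maximal function in the estimates of Byun--Park--Shin and Park--Shin, and we show that the new power is optimal in a range containing all their nontrivial exponents $q>\max\{1,p-1\}$ except one endpoint.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integrability of the spatial gradient of solutions to
\begin{equation}\label{P}
u_t-\ddiv\ba(Du,x,t)=\mu\quad\text{in }\OO_T:=\OO\times(0,T),\qquad u=0\quad\text{on }\partial_p\OO_T .
\end{equation}
The domain $\OO\subset\R^n$, $n\ge2$, is bounded, and $\mu$ is a finite signed Radon measure on $\OO_T$, extended by zero. The field $\ba$ is measurable in $(x,t)\in\R^{n+1}$, is $C^1$ in $\xi\neq0$, and satisfies
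\begin{equation}\label{str}
|\ba(\xi,x,t)|+|\xi||D_\xi\ba(\xi,x,t)|\le\Lambda_1|\xi|^{p-1},\qquad
\langle D_\xi\ba(\xi,x,t)\eta,\eta\rangle\ge\Lambda_0|\xi|^{p-2}|\eta|^2 .
\end{equation}
We assume only that $p>1$, and we put $\td:=\max\{1,p-1\}$. It follows from \eqref{str} that $\ba(0)=0$ and that, for some $\Lambda=\Lambda(n,p,\Lambda_0,\Lambda_1)$,
\begin{equation}\label{mon}
\begin{aligned}
|\ba(\xi)-\ba(\eta)|&\le\Lambda(|\xi|+|\eta|)^{p-2}|\xi-\eta|,\\
\langle\ba(\xi)-\ba(\eta),\xi-\eta\rangle&\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{aligned}
\end{equation}
Here and below we often omit the variables $(x,t)$.

Existence and the basic integrability for \eqref{P} are due to Boccardo, Dall'Aglio, Gallou\"et and Orsina \cite{BDGO}. Marcinkiewicz estimates can be found in \cite{Bar}, and pointwise potential estimates in \cite{KM,DZ}. Estimates through the fractional maximal function $\M_1(\mu)$ originate in Mingione's elliptic work \cite{Min}. Byun, Park and Shin \cite[Theorem 2.4]{BPS} proved, for $p>2-\frac1{n+1}$ and $q>\td$, that
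\begin{equation}\label{old}
\int_{\OO_T}|Du|^q\,dz\le c\int_{\OO_T}[\M_1(\mu)]^{dq}\,dz+c\,[|\mu|(\OO_T)]^{\beta q}+c .
\end{equation}
Here $\beta=\beta(n,p)>0$, and $d=1$ if $p\ge2$, while $d=\frac2{(n+1)p-2n}$ if $p\le 2$. Park and Shin \cite{PS} obtained the same power $dq$ for $\frac{2n}{n+1}<p\le2-\frac1{n+1}$. This power becomes infinite as $p\searrow\frac{2n}{n+1}$, and we know of no estimate of this kind for smaller $p$.

For more regular data the following is known. If $\mu\in L^\gamma$ and $p>\frac{2n}{n+2}$, Andrade, B\"ogelein, Duzaar and Moring \cite{ABDM} recently found the sharp local integrability of $Du$ above the energy exponent; see also \cite{AnM}. For data in divergence form, the theory of Acerbi and Mingione \cite{AM} was extended to $p\le\frac{2n}{n+2}$ by Chen, Nguyen and Zhao \cite{CNZ}, under the restriction $q>\frac{n(2-p)}2$. These papers also treat systems.

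Our main result, Theorem \ref{T1}, bounds $\int|Du|^q$ for all $p>1$ and $q>\td$ by the level sets of the intrinsic fractional maximal function of \cite{BPS}, with no further term. It implies \eqref{old} without the total mass and with a smaller, optimal power (Theorem \ref{T2}). For instance, $dq$ can be replaced by $\frac{2q}p$ for $p\ge2$, and by $\frac q{p-1}$ for all $1<p\le2$.

The difficulty for $p\le\frac{2n}{n+1}$ is that a narrow spike can survive for a long time. An integrable solution of the homogeneous equation need not be locally bounded, and the usual comparison map has no gradient bound. We therefore truncate the \emph{initial value} of the comparison map. By $L^1$-contraction, the resulting error is linear in the mass that was cut off. This error need not be small on a given cylinder, but it is summable over all dyadic scales, by a pointwise inequality familiar from Lipschitz truncation \cite{AF,Haj}. If we run the comparison on $L$ consecutive ancestors of each stopping cylinder and average, the error acquires a factor $1/L$. This is the new step. The use of one maximal operator for each level $\la$, and the extension of $u$ to negative times, come from \cite{BPS}.

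Section \ref{S2} states the results, and Section \ref{S3} contains the energy estimates. The comparison is carried out in Section \ref{S4} and the averaging over scales in Section \ref{S5}. The theorems are proved in Section \ref{S6}.

\section{Preliminaries and main results}\label{S2}

\subsection{Notation}
For $z=(x,t)$ and $r,\la>0$ let
\[
Q_r^\la(z):=B_r(x)\times(t-\la^{2-p}r^2,t+\la^{2-p}r^2),\quad Q_r:=Q_r^1,\quad Q_r^-:=B_r(0)\times(-r^2,0).
\]
As in \cite{BPS}, we set
\[
\M_1^\la(\mu)(z):=\sup_{r>0}\frac{|\mu|(Q^\la_r(z))}{r^{n+1}},\qquad \M_1(\mu):=\M_1^1(\mu).
\]
The size of $\mu$ will be measured by
\[
\I_q(\mu):=\int_0^\infty\la^{q-1}|E_\la|\,d\la,\qquad E_\la:=\{z\in\OO_T:\M_1^\la(\mu)(z)>\la\}.
\]
We write $\M_x$ and $\M_t$ for the Hardy--Littlewood maximal operators in $x$ and in $t$, and $T_h(s):=\max\{-h,\min\{s,h\}\}$. We put $R_0:=\operatorname{diam}\OO$ and $\data:=(n,p,\Lambda_0,\Lambda_1)$. Unless we say otherwise, $c>0$ depends only on $\data$. Test functions built from solutions are justified by Steklov averages.

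\subsection{SOLA}
For bounded $\mu$ and any $p>1$, the theory of monotone operators \cite[Chapter 2]{Lio} gives a unique weak solution of \eqref{P} in $C([0,T];L^2(\OO))\cap L^p(0,T;W_0^{1,p}(\OO))$.

\begin{definition}\label{sola}
A function $u$ is a \emph{SOLA} (solution obtained by limits of approximations) of \eqref{P} if it is the limit in $L^{\td}(0,T;W_0^{1,\td}(\OO))$ of weak solutions $u_m$ with data $\mu_m\in L^\infty(\OO_T)$, where $\mu_m\rightharpoonup\mu$ as measures and
\begin{equation}\label{limsup}
\limsup_{m\to\infty}|\mu_m|(Q)\le|\mu|(\overline Q)\quad\text{for every cylinder }Q=B\times(t_1,t_2).
\end{equation}
\end{definition}

Every SOLA in the sense of \cite{BPS} is one in this sense. We extend $u$ and $u_m$ by zero to $\R^n\times(-\infty,T)$. Passing to a subsequence, we may assume that $Du_m\to Du$ a.e., and that $u_m(\cdot,t)\to u(\cdot,t)$ in $L^1$ for a.e. $t$.

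\subsection{Main results}
The assumptions on $\ba$ and $\OO$ are those of \cite{BPS}.

\begin{definition}
Let $0<\delta<\frac18$ and $R>0$. The pair $(\ba,\OO)$ is \emph{$(\delta,R)$-vanishing} if the following hold for all $0<r\le R$.
\begin{enumerate}
\item For every ball $B$ of radius $r$ and all $t_1<t_2$,
\[
\fint_{t_1}^{t_2}\fint_B\ \sup_{\xi\ne0}\frac{|\ba(\xi,x,t)-\fint_B\ba(\xi,y,t)\,dy|}{|\xi|^{p-1}}\,dx\,dt\le\delta .
\]
\item For every $y\in\partial\OO$ there is a unit vector $e$ with
\[
B_r(y)\cap\{\langle x-y,e\rangle>\delta r\}\subset B_r(y)\cap\OO\subset\{\langle x-y,e\rangle>-\delta r\}.
\]
\end{enumerate}
\end{definition}

We may and do assume $R\le R_0$. For $r\le R$, the second condition gives
\begin{equation}\label{dens}
|B_r(x)\cap\OO|\ge c(n)r^n\quad(x\in\OO),\qquad|B_r(y)\setminus\OO|\ge c(n)r^n\quad(y\in\partial\OO).
\end{equation}

\begin{theorem}\label{T1}
Let $p>1$, $\td<q<\infty$ and $\td<\kappa\le\min\{p,q\}$. There is $\delta=\delta(\data,q,\kappa)>0$ such that the following hold whenever $(\ba,\OO)$ is $(\delta,R)$-vanishing.
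\begin{enumerate}
\item Every SOLA $u$ with $Du\in L^\kappa(\OO_T)$ satisfies
\begin{equation}\label{main}
\int_{\OO_T}|Du|^q\,dz\le c\int_0^\infty\la^{q-1}\big|\{z\in\OO_T:\M_1^\la(\mu)(z)>\la\}\big|\,d\la=c\,\I_q(\mu),
\end{equation}
where $c=c(\data,q,\kappa,R_0/R)$ does not depend on $T$.
\item If $p\le2$ and $\I_q(\mu)<\infty$, then such a SOLA exists.
\end{enumerate}
\end{theorem}

\begin{remark}
If $p>2-\frac1{n+1}$, a SOLA exists for every $\mu$, and every SOLA has $Du\in L^\kappa$ for all $\kappa<p-\frac n{n+1}$; see \cite{BDGO} and \cite[Lemma 3.1]{BPS}. So in the range of \cite{BPS} the estimate holds for every SOLA. For smaller $p$ a general measure does not produce an integrable gradient, which is why (2) is needed. In that range we make no claim about all renormalized solutions, the class used in \cite{PS}. Nor do we treat $q\le\td$.
\end{remark}

To state the result for the standard maximal function, let
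\[
s_q:=\begin{cases}
\min\big\{\frac{2q}p,\ q+2-p\big\}&\text{if }p\ge2,\\[3pt]
\min\big\{\frac q{p-1},\ 1+\frac{2q-p}{(n+1)p-2n}\big\}&\text{if }\frac{2n}{n+1}<p\le2,\\[3pt]
\frac q{p-1}&\text{if }1<p\le\frac{2n}{n+1}.
\end{cases}
\]

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}(1),
\begin{equation}\label{main2}
\int_{\OO_T}|Du|^q\,dz\le c\,\I_q(\mu)\le c\int_{\OO_T}[\M_1(\mu)]^{s_q}\,dz+c,
\end{equation}
with constants depending on $\data,q,\kappa,R,\OO_T$. If in addition $q>\max\{p-\frac n{n+1},\frac{n(2-p)}2\}$, then $s_q$ is optimal: for $0<s<s_q$ there are weak solutions of $u_t-\ddiv(|Du|^{p-2}Du)=\mu$, with bounded data and zero boundary values, along which $\|\M_1(\mu)\|_{L^s(\OO_T)}\to0$ and $\|Du\|_{L^q(\OO_T)}\to\infty$.
\end{theorem}

\begin{remark}
We have $s_q<dq$ whenever $p\ne2$ and $p>\frac{2n}{n+1}$. For such $p$ we also have $\frac{n(2-p)}2<p-\frac n{n+1}$. Thus $s_q$ is optimal for all admissible $q$ beyond the integrability $p-\frac n{n+1}$ of the fundamental solution.
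\end{remark}

The next theorem treats more regular data. Its first part extends \cite[Theorem 2.8]{BPS}, which requires $\mu=\mu_0\otimes f$ and has lower order terms. Its second part gives, for equations, a global form of the estimate of \cite{ABDM} for all $p>1$.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T1}(1) the following hold, with $c=c(\data,q,\kappa,R_0/R)$. In each case the right-hand side also bounds $\I_q(\mu)$.
\begin{enumerate}
\item If $|\mu|=\nu_t\otimes dt$ with measures $\nu_t$ on $\OO$, then
\[
\int_{\OO_T}|Du|^q\,dz\le c\int_{\OO_T}\Big[\sup_{r>0}\frac{\nu_t(B_r(x))}{r^{n-1}}\Big]^{\frac q{p-1}}dx\,dt .
\]
\item If $\mu\in L^\gamma(\OO_T)$ with $1<\gamma<n+2$, then
\[
\int_{\OO_T}|Du|^q\,dz\le
\begin{cases}
c\,\|\mu\|_{L^\gamma}^{\frac{(n+2)\gamma}{n+2-\gamma}}&\text{if }q=\frac{\gamma((n+1)p-n)}{n+2-\gamma},\\[3pt]
c\,T^{\gamma/2}\|\mu\|_{L^\gamma}^\gamma&\text{if }q=\frac{\gamma p}2 .
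\end{cases}
\]
\end{enumerate}
\end{theorem}

The second value of $q$ is the larger one exactly when $\gamma<\frac{n(2-p)}p$.

\subsection{Preliminary tools}
For $l\in\{1,2\}$ and $f\in L^\infty(J;L^l(B))\cap L^p(J;W_0^{1,p}(B))$ we have \cite[Chapter I, Proposition 3.1]{DiB}
\begin{equation}\label{emb}
\int_{B\times J}|f|^{p\frac{n+l}n}dz\le c\int_{B\times J}|Df|^p\,dz\ \Big(\sup_{t\in J}\int_B|f|^l\,dx\Big)^{\frac pn}.
\end{equation}
The precise representative of $f\in W^{1,1}(\R^n)$ satisfies
\begin{equation}\label{haj}
|f(x)-f(y)|\le c(n)|x-y|\big(\M_x|Df|(x)+\M_x|Df|(y)\big)
\end{equation}
whenever the right-hand side is finite; see \cite{AF,Haj}. The maximal operator over the cylinders $Q_r^\la$, with $\la$ fixed, is of weak type $(1,1)$ with a constant $c(n)$; see \cite[Lemma 2.12]{BPS}.

\begin{lemma}\label{conv}
For $0<\sigma<1$ and $q>0$,
\[
\int_0^\infty\la^{q-1}\big|\{z\in\OO_T:\M_1^\la(\mu)>\sigma\la\}\big|\,d\la\le c(p,q,\sigma)\,\I_q(\mu).
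\]
\end{lemma}

\begin{proof}
If $p\ge2$, then $Q_r^\la\subset Q_r^{\sigma\la}$, so the set in question lies in $E_{\sigma\la}$.

Let $p<2$. Put $\sigma':=(\sigma/4)^{1/(p-1)}$ and $\la':=\sigma'\la$, and choose an integer $l$ between $3(\sigma')^{p-2}$ and $4(\sigma')^{p-2}$. Suppose that $(x,t)\in\OO_T$ and $|\mu|(Q_r^\la(x,t))>\sigma\la r^{n+1}$. Divide $(t-\la^{2-p}r^2,t+\la^{2-p}r^2)\cap(0,T)$ into $l$ equal intervals. Each is shorter than $(\la')^{2-p}r^2$, and one of them, $J$, satisfies $|\mu|(B_r(x)\times J)>\la'r^{n+1}$. Hence $\{x\}\times J\subset E_{\la'}$, and the uncentered maximal function of $\chi_{E_{\la'}}(x,\cdot)$ is at least $1/l$ at $t$. By the weak $(1,1)$ inequality on the line, the set in question has measure at most $cl|E_{\la'}|$. Integration in $\la$ finishes the proof.
\end{proof}

\section{Energy type estimates}\label{S3}

The first lemma is the classical truncation estimate, as in \cite{BDGO}.

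\begin{lemma}\label{L1}
Let $U$ be a bounded open set and $J=(t_1,t_2)$. Let $u_1,u_2$ be weak solutions in $U\times J$ with bounded data $f_1,f_2$, and assume $u_1-u_2\in L^p(J;W_0^{1,p}(U))$. Put $\fm:=\|(u_1-u_2)(\cdot,t_1)\|_{L^1(U)}+\|f_1-f_2\|_{L^1(U\times J)}$. Then, for all $h>0$,
\[
\sup_{t\in J}\int_U|u_1-u_2|\,dx\le\fm,\qquad
\int_{\{|u_1-u_2|<h\}}\langle\ba(Du_1)-\ba(Du_2),Du_1-Du_2\rangle\,dz\le h\fm .
\]
\end{lemma}

\begin{proof}
Test the difference of the equations with $T_h(u_1-u_2)$. The primitive $S_h(s)=\int_0^sT_h$ satisfies $0\le S_h(s)\le h|s|$, which gives the second estimate. The first follows on dividing by $h$ and letting $h\to0$.
\end{proof}

\begin{lemma}\label{slab}
Let $u$ be a SOLA. For a.e. $t_1<T$, all $t_2\in(t_1,T]$ and all $\la>0$,
\[
\big|\{|Du|>\la\}\cap(\OO\times(t_1,t_2))\big|\le cR_0\la^{1-p}\Big(\int_\OO|u(x,t_1)|\,dx+|\mu|(\OO\times[t_1,t_2])\Big).
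\]
\end{lemma}

\begin{proof}
Lemma \ref{L1}, applied to $u_m$ and $0$, gives $\int|DT_h(u_m)|^p\,dz\le ch\fm$. By Poincar\'e's inequality on $\OO$,
\[
|\{|u_m|\ge h\}|\le cR_0^ph^{1-p}\fm,\qquad|\{|u_m|<h,\ |Du_m|>\la\}|\le c\la^{-p}h\fm .
\]
Take $h=\la R_0$ and let $m\to\infty$, using \eqref{limsup} and Fatou's lemma.
\end{proof}

\section{Comparison estimates}\label{S4}

In this section all cylinders are normalized. A function $w$ on $(B\cap\OO)\times J$ is said to \emph{vanish on $\partial\OO$} if $\zeta w\in L^p(J;W_0^{1,p}(B\cap\OO))$ for all $\zeta\in C_c^\infty(B)$. We then extend it by zero.

We begin with a gradient bound for bounded solutions. The method is classical, and the way boundedness is used goes back to Choe \cite{Cho}; see also \cite[Chapter VIII]{DiB}. We give a proof because we need general fields and all $p>1$.

\begin{lemma}\label{lip}
Let $b(\xi,t)$ be measurable in $t$ and satisfy \eqref{mon}, with $b(0,t)=0$. Let $H$ be an open half-space or $\R^n$. Suppose that $w\in L^p(-9,0;W^{1,p}(B_3))$, that $|w|\le M$, that $w=0$ outside $H$, and that $w_t=\ddiv b(Dw,t)$ in $(B_3\cap H)\times(-9,0)$. Then $|Dw|\le N_0(\data,M)$ a.e. in $Q_1^-$.
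\end{lemma}

\begin{proof}
Constants may depend on $M$.

\emph{Step 1.} We show that $|Dw|\le c$ in $Q^-_{1/2}$ if the equation holds near $\overline{Q_1^-}$. Let $b_\ep$ be the mollification of $b$ in $\xi$. Let $w_\ep$ and $F_\ep$ be the mollifications of $w$ and $b(Dw,t)$ in $(x,t)$, so that $\partial_tw_\ep=\ddiv F_\ep$. Choose $\nu\in(0,1]$ with $\nu\int_{Q_1^-}|Dw_\ep|^2\le\ep$, and solve
\[
v_t=\ddiv(b_\ep(Dv,t)+\nu Dv)\ \text{ in }Q_1^-,\qquad v=w_\ep\ \text{ on }\partial_pQ_1^- .
\]
Then $|v|\le M$. Testing with $v-w_\ep$ gives
\[
\int\langle b_\ep(Dv)-b_\ep(Dw_\ep),Dv-Dw_\ep\rangle\le\ep+\|F_\ep-b_\ep(Dw_\ep)\|_{L^{p'}}\|Dv-Dw_\ep\|_{L^p}.
\]
The $L^{p'}$ norm tends to zero with $\ep$. Hence $Dv$ stays bounded in $L^p$ and converges to $Dw$ in measure. It suffices to bound $V:=(\ep^2+|Dv|^2)^{1/2}$ uniformly.

The matrix $A=D_\xi b_\ep(Dv,t)+\nu I$ has norm and ellipticity constant comparable to $V^{p-2}+\nu$. Locally, $Dv$ is bounded and $D^2v\in L^2$. For $p\le2$ this holds because difference quotients of $v$ solve uniformly parabolic linear equations. For $p>2$ it is the classical regularity theory for nondegenerate equations \cite{DF}, \cite[Chapter VIII]{DiB}.

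Let $\alpha\ge0$ and $\beta:=\alpha+\max\{p,2\}$, and let $\zeta$ be a cutoff function vanishing near $\partial_pQ_1^-$. Test $\partial_tv_{x_i}=\ddiv(ADv_{x_i})$ with $v_{x_i}V^\alpha\zeta^2$ and sum over $i$. This gives
\begin{equation}\label{cac}
\frac1\beta\sup_t\int V^{\alpha+2}\zeta^2dx+\int V^{\alpha+p-2}|D^2v|^2\zeta^2dz\le c\int(1+V^\beta)(|D\zeta|^2+\zeta|\zeta_t|)\,dz .
\end{equation}
An integration by parts shows that
\[
\int V^{\alpha+p}|Dv|^2\zeta^2\le c_\alpha M\int\big(V^{\alpha+p}|D^2v|\zeta^2+V^{\alpha+p+1}\zeta|D\zeta|\big).
\]
Young's inequality and \eqref{cac} then yield
\[
\int V^{\alpha+p+2}\zeta^2\le c_\alpha\int(1+V^\beta)(\zeta^2+|D\zeta|^2+\zeta|\zeta_t|).
\]
Take for $\zeta$ a high power of a cutoff function. Since $\beta<\alpha+p+2$, the right-hand side can be absorbed by Young's inequality. Thus $V$ is uniformly bounded in every $L^\beta(Q^-_{3/4})$, $\beta<\infty$.

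Now put $\chi:=1+\frac2{n+1}$. By \eqref{cac} and Sobolev's inequality, for $\frac12\le\varrho<\varrho'\le\frac34$,
\[
\int_{Q_\varrho^-}(1+V^{\beta'})\le\Big[\frac{c\beta^2}{(\varrho'-\varrho)^2}\int_{Q^-_{\varrho'}}(1+V^\beta)\Big]^\chi,\qquad\beta':=\alpha+p+(\chi-1)(\alpha+2).
\]
We have $\beta'-\beta_*=\chi(\beta-\beta_*)$ for a number $\beta_*=\beta_*(n,p)$. Moser's iteration, started from some $\beta>\max\{\beta_*,p,2\}$, gives $V\le c$ in $Q_{1/2}^-$.

\emph{Step 2.} Let $H\ne\R^n$. We claim that $|w|\le c\dist(x,\partial H)$ in $Q_2^-$. Only points with $\dist(x,\partial H)<\frac12$ matter. Fix $x_0\in\partial H\cap B_{5/2}$ and $t_0\in(-4,0)$, and let $B_1(y)$ touch $H$ from outside at $x_0$. For $x\in H$, $t<t_0$ and $K\ge48$ set
\[
\psi:=|x-y|-1+t_0-t\ge0,\qquad\phi:=2M(1-e^{-K\psi}).
\]
Outside $Z:=\{\psi<1/K\}$ we have $\phi>M$. In $Z$ we have $|x-x_0|^2<3/K$, $t_0-t<1/K$ and $MK/2\le|D\phi|\le2MK$. Moreover, with $e=(x-y)/|x-y|$,
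\[
\phi_t=-|D\phi|,\qquad D^2\phi=|D\phi|\Big(-Ke\otimes e+\frac{I-e\otimes e}{|x-y|}\Big).
\]
By \eqref{mon}, after mollifying $b$ in $\xi$ if necessary,
\[
\phi_t-\ddiv b(D\phi,t)\ge|D\phi|\big(|D\phi|^{p-2}(K/c-c)-1\big)\quad\text{in }Z .
\]
This is nonnegative for large $K=K(\data,M)$, because $p>1$. Testing with $(w-\phi)_+$ gives $w\le\phi\le2MK\psi$, and the same holds for $-w$. The claim follows by letting $(x_0,t_0)$ run through a countable dense set.

\emph{Step 3.} For $(x_0,t_0)\in Q_1^-$ with $x_0\in H$, put $\varrho:=\frac12\min\{1,\dist(x_0,\R^n\setminus H)\}$. By Step 2, the function $w(x_0+\varrho x,t_0+\varrho^2t)/\varrho$ is bounded by $c$ near $\overline{Q_1^-}$. It solves an equation of the same type there, so Step 1 applies.
\end{proof}

We next pass to variable coefficients and rough boundaries. Only an estimate in measure is needed, so no higher integrability is used.

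\begin{lemma}\label{cpt}
Let $N_1:=N_0(\data,M)+1$. For every $\ep>0$ there is $\delta=\delta(\data,M,\ep)>0$ with the following property. Let $(\ba,\OO)$ be $(\delta,8)$-vanishing. Let $w$ be a weak solution of $w_t=\ddiv\ba(Dw,x,t)$ in $(B_4\cap\OO)\times(-16,0)$ which vanishes on $\partial\OO$ and satisfies $|w|\le M$. Then $|\{|Dw|>N_1\}\cap Q_1^-|\le\ep$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\ep$ and for $\ba_j,\OO_j,w_j$ with $\delta_j\to0$. We pass to subsequences freely. Either $B_4\subset\OO_j$ for all $j$, and we put $H=\R^n$, or $B_4$ meets every $\partial\OO_j$. In the second case, flatness at scale $8$ gives a half-space $H$ such that $|(B_4\cap\OO_j)\setminus H|\to0$ and every compact subset of $B_4\cap H$ eventually lies in $\OO_j$. Put $W:=(B_3\cap H)\times(-9,0)$.

Caccioppoli's inequality bounds $Dw_j$ in $L^p(Q_3^-)$. So $w_j\rightharpoonup w$ in $L^p(-9,0;W^{1,p}(B_3))$ and $A_j:=\ba_j(Dw_j)\rightharpoonup A$ in $L^{p'}(Q_3^-)$. We have $w=0$ outside $H$ and $w_t=\ddiv A$ in $W$. By the Aubin--Lions--Simon lemma \cite{Sim} and boundedness, $w_j\to w$ in $L^s(W)$ for all $s<\infty$.

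The fields $b_j(\xi,t):=\fint_{B_4}\ba_j(\xi,x,t)\,dx$ satisfy \eqref{mon}. By a diagonal argument, $b_j(\xi,\cdot)$ converges weakly* in $L^\infty(-16,0)$ to $b(\xi,\cdot)$ for every $\xi$, and $b$ again satisfies \eqref{mon}. Also $\ba_j(\xi)-b_j(\xi)\to0$ in $L^{p'}(Q_4^-)$. For $\zeta\in C_c^\infty(W)$ and $\xi\in\R^n$ we therefore have
\begin{align*}
\int\zeta\langle A_j,Dw_j\rangle&=\int\big(\tfrac12w_j^2\zeta_t-w_j\langle A_j,D\zeta\rangle\big)\longrightarrow\int\zeta\langle A,Dw\rangle,\\
\int\zeta\langle\ba_j(\xi),Dw_j\rangle&=-\int w_j\langle b_j(\xi),D\zeta\rangle+o(1)\longrightarrow\int\zeta\langle b(\xi),Dw\rangle .
\end{align*}
Consequently
\begin{equation}\label{minty}
\int\zeta\langle A_j-\ba_j(\xi),Dw_j-\xi\rangle\longrightarrow\int\zeta\langle A-b(\xi),Dw-\xi\rangle .
\end{equation}
Hence, at a.e. point of $W$, $\langle A-b(\xi),Dw-\xi\rangle\ge0$ for all $\xi$. Minty's argument gives $A=b(Dw,t)$, and Lemma \ref{lip} gives $|Dw|\le N_0$ in $Q_1^-$.

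Let $f$ be the weak* limit of $f_j:=\chi_{\{|Dw_j|>N_1\}}$. If $|\xi|\le N_0$, then \eqref{mon} gives $f_j\le c\langle A_j-\ba_j(\xi),Dw_j-\xi\rangle$, with $c=c(\data,N_0)$. By \eqref{minty}, at a.e. point of $W$,
\[
f\le c\langle b(Dw)-b(\xi),Dw-\xi\rangle\quad\text{for all }|\xi|\le N_0 .
\]
In $Q_1^-\cap W$ we may take $\xi=Dw$, so $f=0$ there. Outside $H$ we also have $f=0$. Thus $\int_{Q_1^-}f_j\to0$, a contradiction.
\end{proof}

In the following comparison estimate it is essential that $N$ and $c$ do not depend on $\ep$, and that the bound is linear in $\fm$.

\begin{lemma}\label{comp}
For $M\ge1$ there are $N\ge2$ and $c$, depending on $\data$ and $M$, such that for every $\ep>0$ there is $\delta=\delta(\data,M,\ep)>0$ with the following property. Let $(\ba,\OO)$ be $(\delta,8)$-vanishing, and let $J=(t_0,0)$ with $-256<t_0<-16$. Let $u$ be a weak solution with bounded datum $\mu$ in $(B_8\cap\OO)\times J$ which vanishes on $\partial\OO$. Let $k\in\R$, with $k=0$ unless $B_8\subset\OO$, and assume $\int_{B_8\times J}|u-k|^{\td}\,dz\le M$. Then
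\[
|\{|Du|>N\}\cap Q_1^-|\le\ep+c\,\fm,\qquad\fm:=\int_{B_8}(|u(x,t_0)-k|-M)_+\,dx+|\mu|(B_8\times J).
\]
\end{lemma}

\begin{proof}
We may assume $k=0$ and $\fm\le1$. With $U:=B_8\cap\OO$, let $w$ solve
\[
w_t=\ddiv\ba(Dw,x,t)\ \text{ in }U\times J,\quad w-u\in L^p(J;W_0^{1,p}(U)),\quad w(\cdot,t_0)=T_M(u(\cdot,t_0)).
\]
It exists by \cite[Chapter 2]{Lio}, applied to $w-u$. Lemma \ref{L1} holds for $u$ and $w$ with the present $\fm$. In particular $\sup_t\int|u-w|\,dx\le1$. If $p>2$, we also get $\int|DT_h(u-w)|^p\le ch$, and \eqref{emb} with $l=1$ gives $|\{|u-w|\ge h\}|\le ch^{1-p-p/n}$. In all cases $\int|u-w|^{\td}\le c$, and therefore
\begin{equation}\label{wd}
\int_{B_8\times J}|w|^{\td}\,dz\le c .
\end{equation}

We now show that $w$ is bounded, by De Giorgi's iteration as in \cite[Chapter V]{DiB}. The function $f:=(|w|-M)_+$ vanishes at time $t_0$, so no cutoff in time is needed. For $h\ge0$ and $0\le\zeta\in C_c^\infty(B_8)$, testing with $\operatorname{sign}(w)(f-h)_+\zeta^p$ gives
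\[
\sup_{t\in J}\int(f-h)_+^2\zeta^p\,dx+\int|D((f-h)_+\zeta)|^p\,dz\le c\int(f-h)_+^p|D\zeta|^p\,dz .
\]
Let $4\le\varrho<\varrho'\le8$ and $h>0$. Let $Y_i$ be the integral of $(f-h+2^{-i}h)_+^p$ over $B_{\varrho+2^{-i}(\varrho'-\varrho)}\times J$. By \eqref{emb} with $l=2$,
\[
Y_{i+1}\le c^{i+1}h^{-\frac{2p}n}(\varrho'-\varrho)^{-p(1+\frac pn)}Y_i^{1+\frac pn}.
\]
So $Y_i\to0$ when $h^2\ge c(\varrho'-\varrho)^{-n-p}Y_0$. This shows that $S(\varrho):=\sup_{B_\varrho\times J}f$ is finite for $\varrho<8$. Together with \eqref{wd} it gives
\[
S(\varrho)\le c(\varrho'-\varrho)^{-\frac{n+p}2}S(\varrho')^{\frac{p-\td}2}\qquad(4\le\varrho<\varrho'\le7).
\]
Since $p-\td\le1$, Young's inequality and the usual iteration yield $S(4)\le c$. Thus $|w|\le M'(\data,M)$ in $Q_4^-$.

Apply Lemma \ref{cpt} with $M'$, and put $N:=2N_1$. Where $|Du|>N$ and $|Dw|\le N_1$, \eqref{mon} gives $\langle\ba(Du)-\ba(Dw),Du-Dw\rangle\ge1/c$. Hence, with all sets taken inside $Q_1^-$,
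\begin{align*}
|\{|Du|>N\}|\le{}&|\{|Dw|>N_1\}|+|\{|u-w|\ge1\}|\\
&+c\int_{\{|u-w|<1\}}\langle\ba(Du)-\ba(Dw),Du-Dw\rangle\,dz\le\ep+c\,\fm,
\end{align*}
by Lemma \ref{L1}.
\end{proof}

\section{$\la$-covering arguments}\label{S5}

Let $u$ be a SOLA with $Du\in L^\kappa(\OO_T)$, $\kappa>\td$, and fix $\la>0$. On $\R^n\times(-\infty,T)$ define
\[
g:=\M_x|Du|,\qquad\Phi(\la):=\la^{-\td}\int_{\{g>\la/2\}}g^{\td}\,dz .
\]
For a.e. $t$ the set $F_t:=\{y:g(y,t)\le8\la\}$ is closed and nonempty. Put
\[
\rho(x,t):=\dist(x,F_t),\qquad\beta_r:=\frac{\rho\,g}{\la r}\,\chi_{\{\rho\le24r\}},\qquad r_j:=2^{-j}\frac R8\quad(j\ge0).
\]
The function $\beta_r$ will dominate the mass that is cut off at scale $r$. Since $\rho=0$ where $g\le8\la$, a geometric series gives
\begin{equation}\label{carl}
\sum_{j\ge0}\int\beta_{r_j}\,dz\le\frac{48}\la\int_{\{g>8\la\}}g\,dz\le48\,\Phi(\la).
\end{equation}

A \emph{cell} of generation $j\ge0$ is the product $P$ of a half-open cube from the standard grid of diameter $r_j$ and one of the intervals
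\[
\big(T-(i+1)\la^{2-p}r_j^2,\ T-i\la^{2-p}r_j^2\big],\qquad i=0,1,\dots .
\]
Each cell is the union of $2^{n+2}$ cells of the next generation. Let $x_P$ be the center of the cube, $t_P$ the right end of the interval, and $r_P:=r_j$. Set
\[
P^*:=B_{16r_P}(x_P)\times(t_P-256\la^{2-p}r_P^2,t_P).
\]
Within one generation the sets $P^*$ have overlap at most $c(n)$. Also $\overline{P^*}\subset Q^\la_{17r_P}(z)$ for every $z\in P$. We call $P$ \emph{active} if $\fint_{P^*}g^{\td}\,dz>\la^{\td}$.

\begin{lemma}\label{cell}
There are $N\ge2$ and $c$, depending only on $\data$, such that for every $\ep\in(0,1)$ there is $\delta=\delta(\data,\ep)>0$ with the following property. Let $(\ba,\OO)$ be $(\delta,R)$-vanishing. If a cell $P$ is not active and contains a point of $\OO_T$ at which $\M_1^\la(\mu)\le\ep\la$, then
\[
|\{|Du|>N\la\}\cap P|\le c\,\ep|P|+c\int_{P^*}\beta_{r_P}\,dz .
\]
\end{lemma}

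\begin{proof}
Write $r=r_P$, and replace $u$ by $u(x_P+rx,t_P+\la^{2-p}r^2t)/(\la r)$ and $\ba$ by $\la^{1-p}\ba(\la\xi,x_P+rx,t_P+\la^{2-p}r^2t)$. This preserves \eqref{str}, and the new pair is $(\delta,8)$-vanishing. So we may assume
\[
\la=r=1,\qquad P^*=Q_{16}^-,\qquad\fint_{P^*}g^{\td}\,dz\le1,\qquad|\mu|(\overline{P^*})\le c\,\ep,
\]
with $P\subset Q_1^-$ up to a null set.

If $B_8\subset\OO$, let $\eta\in C_c^\infty(B_8)$ be a fixed probability density. Otherwise let $\eta$ be the normalized characteristic function of $B_{16}\setminus\OO$, which is bounded by $c(n)$ because of \eqref{dens}. Put $k(t):=\int u(x,t)\eta(x)\,dx$. By \eqref{haj},
\begin{equation}\label{poi}
|u(x,t)-k(t)|\le c\,g(x,t)+c\fint_{B_{16}}g(y,t)\,dy\qquad(x\in B_{16}).
\end{equation}
In the second case $k\equiv0$. In the first case we test the equation for $u_m$ with $\eta$ and let $m\to\infty$. For a.e. $t,t'\in(-256,0)$ this gives
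\begin{equation}\label{kk}
|k(t)-k(t')|\le c\int_{P^*}|Du|^{p-1}\,dz+c|\mu|(\overline{P^*})\le c .
\end{equation}

By Chebyshev's inequality we can choose $t_0\in(-256,-128)$, outside all exceptional null sets, such that
\[
\fint_{B_{16}}g(x,t_0)\,dx\le8,\qquad\int_{B_{16}}\beta_1(x,t_0)\,dx\le\int_{P^*}\beta_1\,dz .
\]
Put $k:=k(t_0)$. From \eqref{poi} and \eqref{kk} we get $\int_{P^*}|u-k|^{\td}\,dz\le c$.

There is a point $y_0\in B_{16}\cap F_{t_0}$, and $|u(y_0,t_0)-k|\le c$ by \eqref{poi}. For $x\in B_8$, let $y$ be a nearest point of $F_{t_0}$. Then $|x-y|=\rho(x,t_0)\le24$ and $|y-y_0|\le48$. Applying \eqref{haj} to the pairs $x,y$ and $y,y_0$, we find
\[
|u(x,t_0)-k|\le c+c\,\beta_1(x,t_0)\qquad\text{for a.e. }x\in B_8 .
\]
Hence, for a sufficiently large $M=M(\data)$,
\[
\int_{B_8}(|u(x,t_0)-k|-M)_+\,dx\le c\int_{P^*}\beta_1\,dz,
\]
and $u_m$ satisfies the hypotheses of Lemma \ref{comp} for all large $m$. Apply that lemma and let $m\to\infty$, using \eqref{limsup} and Fatou's lemma.
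\end{proof}

We now average over scales.

\begin{proposition}\label{decay}
Let $N$ be as in Lemma \ref{cell}. There are $c_1=c_1(\data)$ and $c_2=c_2(\data,R_0/R)$ with the following property. For all integers $L,L'\ge1$ there are numbers
\[
\delta(\data,L),\qquad\vartheta(\data,L,R_0/R),\qquad\sigma(\data,L,L',R_0/R)
\]
in $(0,1)$ such that, if $(\ba,\OO)$ is $(\delta,R)$-vanishing, then for all $\la>0$
\[
|\{|Du|>N\la\}|\le\frac{c_1}L\Phi(\la)+\frac{c_2}{L'}\Phi(\vartheta\la)+\big|\{z\in\OO_T:\M_1^\la(\mu)>\sigma\la\}\big| .
\]
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{cell} with $\ep:=2^{-(L+1)(n+2)}$, and let $\sigma\le\ep$. We have to estimate
\[
G:=\{z\in\OO_T:|Du|>N\la,\ \M_1^\la(\mu)\le\sigma\la\}.
\]
Let $\mathcal F$ be the family of active cells that meet $G$ and have no active ancestor. These cells are disjoint. Since $g\ge|Du|$, Lebesgue's differentiation theorem shows that they cover $G$ up to a null set. On an active cell, the maximal function of $g^{\td}\chi_{\{g>\la/2\}}$ over the cylinders $Q_r^\la$ exceeds $\la^{\td}/c$. The weak $(1,1)$ inequality therefore gives
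\begin{equation}\label{pack}
\sum_{P\in\mathcal F}|P|\le c\,\Phi(\la).
\end{equation}

\emph{Step 1.} Let $G_1$ be the part of $G$ covered by the cells of $\mathcal F$ of generation at least $L$. Let $\mathcal A$ be the set consisting of the $L$ nearest ancestors of all these cells. Lemma \ref{cell} applies to each $P\in\mathcal A$. Every point of $G_1$ lies in at least $L$ members of $\mathcal A$. By \eqref{pack},
\[
\sum_{P\in\mathcal A}|P|\le2^{(L+1)(n+2)}\sum_{P\in\mathcal F}|P|\le c\,\ep^{-1}\Phi(\la).
\]
Using the bounded overlap within each generation and \eqref{carl}, we obtain
\[
L|G_1|\le\sum_{P\in\mathcal A}|G\cap P|\le c\,\ep\sum_{P\in\mathcal A}|P|+c\sum_{j\ge0}\int\beta_{r_j}\,dz\le c\,\Phi(\la).
\]

\emph{Step 2.} For $G_2:=G\setminus G_1$ we average over starting times instead. In this step $C$ depends on $\data$ and $R_0/R$, and further dependences are shown by subscripts. Put $\tau:=\la^{2-p}r_0^2$ and $J_i:=(T-(i+1)\tau,T-i\tau]$ for $i\ge0$. Let $\mathcal J$ be the set of those $i$ for which $\R^n\times J_i$ contains a cell of $\mathcal F$ of generation less than $L$. By \eqref{pack},
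\begin{equation}\label{count}
\#\mathcal J\cdot\tau R_0^n\le C_L\Phi(\la).
\end{equation}
Let $\mathcal J':=\{i+l:i\in\mathcal J,\ 1\le l\le L'\}$. For $i\in\mathcal J'$ put $S_i:=\OO\times(J_{i-1}\cup\dots\cup J_{i-L'})$, omitting negative indices. Almost every point of $G_2$ lies in at least $L'$ of these sets.

Each $S_i$ contains a point $z\in G$, and the closure of $S_i\cup(\OO\times J_i)$ lies in $Q^\la_{(L'+2)R_0}(z)$. So its $|\mu|$-measure is at most $C_{L'}\sigma\la R_0^{n+1}$. We apply Lemma \ref{slab}, average over $t_1\in J_i$, and use $\int_\OO|u|\,dx\le R_0\int_\OO|Du|\,dx$. For any $\vartheta\in(0,1)$ this gives
\begin{align*}
|G\cap S_i|&\le\frac C\la\int_{\OO\times J_i}|Du|\,dz+C_{L'}\sigma\tau R_0^n\\
&\le\frac C\la\int_{(\OO\times J_i)\cap\{|Du|>\vartheta\la\}}|Du|\,dz+(C\vartheta+C_{L'}\sigma)\tau R_0^n .
\end{align*}
Sum over $i\in\mathcal J'$ and divide by $L'$. Since $\#\mathcal J'\le L'\#\mathcal J$, \eqref{count} yields
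\[
|G_2|\le\frac C{L'}\Phi(\vartheta\la)+C_L(C\vartheta+C_{L'}\sigma)\Phi(\la).
\]
Finally choose $\vartheta$ with $C_LC\vartheta\le1/L$, and $\sigma\le\ep$ with $C_LC_{L'}\sigma\le1/L$.
\end{proof}

\section{Global Calder\'on--Zygmund type estimates}\label{S6}

\subsection{Proof of Theorem \ref{T1}}
\emph{Part (1).} For $k>0$ let
\[
\psi(\la):=\la^{\kappa-1}\min\{\la,k\}^{q-\kappa},\qquad X_k:=\int_0^\infty\psi(\la)|\{|Du|>\la\}|\,d\la .
\]
Since $Du\in L^\kappa$, $X_k$ is finite. Note that $\psi(a\la)\le a^{q-1}\psi(\la)$ for $a\ge1$, and hence $s\psi(s)\le q\int_0^s\psi\,d\la$.

Let $\theta:=(\td+\kappa)/2>1$. On $\{g>\la/2\}$ we have $g\le2\M_x(|Du|\chi_{\{|Du|>\la/4\}})$. The $L^\theta$ bound for $\M_x$ gives
\[
\Phi(\la)\le c\la^{-\theta}\int_{\{|Du|>\la/4\}}|Du|^\theta\,dz .
\]
Since $\theta<\kappa$, Fubini's theorem shows that
\[
\int_0^\infty\psi(\la)\Phi(\la)\,d\la\le c\int_{\OO_T}|Du|\,\psi(|Du|)\,dz\le c_3X_k,\qquad c_3=c_3(n,p,q,\kappa).
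\]
Multiply the inequality of Proposition \ref{decay} by $\psi(\la)$ and integrate. With Lemma \ref{conv} we obtain
\[
N^{-q}X_k\le c_3\Big(\frac{c_1}L+\frac{c_2\vartheta^{-q}}{L'}\Big)X_k+c(p,q,\sigma)\,\I_q(\mu).
\]
First choose $L$ with $c_3c_1/L\le N^{-q}/4$. This fixes $\delta=\delta(\data,q,\kappa)$ and $\vartheta$. Then choose $L'$ with $c_3c_2\vartheta^{-q}/L'\le N^{-q}/4$, which fixes $\sigma$. Absorbing and letting $k\to\infty$ proves \eqref{main}.

\emph{Part (2).} Let $p\le2$. Let $\phi_m$ be a mollifier supported in $Q_{1/m}(0)$, with $m^{-2}<T$. Let $\mu_m$ be the restriction to $\OO_T$ of $\phi_m*(\chi_{\{\dist(x,\partial\OO)>1/m\}}\mu)$. Then $\mu_m\rightharpoonup\mu$, \eqref{limsup} holds, and $\|\mu_m\|_{L^1}\le|\mu|(\OO_T)$.

Let $\la\ge1$ and $h_\la:=\chi_{\OO\times(-T,2T)}\M_1^\la(\mu)$. We claim that
\[
\M_1^\la(\mu_m)\le2^{n+1}\M_1^\la(\mu)+\phi_m*h_\la\quad\text{in }\OO_T .
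\]
Indeed, if $r\ge1/m$, then $|\mu_m|(Q_r^\la(z))\le|\mu|(Q_{2r}^\la(z))$. If $r<1/m$, then only translates of $Q_r^\la(z)$ centered in $\OO\times(-T,2T)$ contribute to the convolution.

For $0<t<T$, the values of $\M_1^\la(\mu)$ at $(x,-t)$ and $(x,2T-t)$ do not exceed its value at $(x,t)$; compare \cite[Lemma 6.4]{BPS}. Also $\OO_T\cap\{\M_1^\la(\mu)>a\la\}\subset E_{a\la}$ for $a\ge1$, because $p\le2$. Chebyshev's inequality and the layer cake formula now give, with all sets taken in $\OO_T$,
\[
|\{\M_1^\la(\mu_m)>\la\}|\le c\,|\{\M_1^\la(\mu)>2^{-n-2}\la\}|+c\int_1^\infty|E_{a\la}|\,da .
\]
As $q>1$, Lemma \ref{conv} yields $\I_q(\mu_m)\le c\,\I_q(\mu)+|\OO_T|$.

The weak solution $u_m$ with datum $\mu_m$ is itself a SOLA, with $Du_m\in L^p\subset L^\kappa$. By Part (1), $Du_m$ is bounded in $L^q$. By the equation and \cite{Sim}, a subsequence of $u_m$ converges in $L^1(\OO_T)$. Lemma \ref{L1} gives
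\[
\int_{\{|u_m-u_l|<h\}}\langle\ba(Du_m)-\ba(Du_l),Du_m-Du_l\rangle\,dz\le2h|\mu|(\OO_T)\quad\text{for all }h>0 .
\]
Together with \eqref{mon} and the $L^q$ bound, this shows that $Du_m$ is a Cauchy sequence in measure, and hence in $L^1$. The limit is a SOLA with $Du\in L^q\subset L^\kappa$. \qed

\subsection{Proof of Theorem \ref{T2}}
Constants may now depend on $q$, $R$ and $\OO_T$. Put $f:=\chi_{\OO_T}\M_1(\mu)$. The levels $\la\le1$ contribute at most $|\OO_T|$ to $\I_q(\mu)$, so let $\la\ge1$. In Steps 1 and 2 we fix $z=(x,t)\in E_\la$ and $r$ with $|\mu|(Q_r^\la(z))>\la r^{n+1}$.

\emph{Step 1: the power $\frac q{p-1}$ for $p\le2$.} If $r^2>T$, then $Q_r(z)\supset Q_r^\la(z)\cap\OO_T$, so $f(z)>\la\ge\la^{p-1}$. If $r^2\le T$, integrate $f(x,s)\ge r^{-n-1}|\mu|(Q_r(x,s))$ over those $s\in(0,T)$ with $|s-t|<2\la^{2-p}r^2$. Each point of $Q_r^\la(z)\cap\OO_T$ is counted for a set of $s$ of measure at least $r^2$, so the integral exceeds $\la r^2$. Thus $\M_tf\ge\la^{p-1}/4$ a.e. in $E_\la$. Since $q>p-1$, the maximal theorem gives \eqref{main2} with the power $\frac q{p-1}$.

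\emph{Step 2: the power $\frac{2q}p$ for $p\ge2$.} Put $\varrho:=\la^{(2-p)/2}r\le r$. If $\varrho>R_0$, then $Q_\varrho(z)\supset Q_r^\la(z)\cap\OO_T$, so $f(z)>\la(r/\varrho)^{n+1}\ge\la^{p/2}$. If $\varrho\le R_0$, integrate $f(y,t)\ge\varrho^{-n-1}|\mu|(Q_\varrho(y,t))$ over $y\in B_{2r}(x)\cap\OO$. By \eqref{dens}, the integral is at least $\la r^{n+1}/(c\varrho)$. Thus $\M_xf\ge\la^{p/2}/c$ a.e. in $E_\la$. Since $q>p-1\ge p/2$, we obtain the power $\frac{2q}p$.

\emph{Step 3: the remaining two powers.} Put $\varsigma:=\max\{1,\la^{(2-p)/2}\}$ and $\ell:=\la\varsigma^{-n-1}$. We claim that
\begin{equation}\label{pk}
|E_\la|\le c\la^{1-p}\varsigma^{-1}\int_{\{f>\ell/c\}}f\,dz .
\end{equation}
By Vitali's lemma there are disjoint cylinders $Q^i=Q_{r_i}^\la(z_i)$, with $z_i\in\OO_T$ and $|\mu|(Q^i)>\la r_i^{n+1}$, whose fivefold enlargements cover $E_\la$. We have
\[
|Q_{5r}^\la(z)\cap\OO_T|\le c\min\{r,R_0\}^n\min\{\la^{2-p}r^2,T\}\le c\la^{2-p}r^{n+1}\varsigma^{-1}\min\{\varsigma r,1\}.
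\]
Hence $|E_\la|\le c\la^{1-p}\varsigma^{-1}\Sigma$, where $\Sigma:=\sum_i\min\{\varsigma r_i,1\}|\mu|(Q^i)$.

Let $\varrho_*:=\min\{R,\sqrt T\}$. If $\ell\varrho_*^{n+1}\le|\mu|(\OO_T)$, then \eqref{pk} follows from $\Sigma\le|\mu|(\OO_T)$, because $f\ge|\mu|(\OO_T)/c$ throughout $\OO_T$. Otherwise, since $Q^i\subset Q_{\varsigma r_i}(z_i)$,
\[
\varrho_i:=\sup\{\varrho:|\mu|(Q_\varrho(z_i))>\ell\varrho^{n+1}\}\in[\varsigma r_i,\varrho_*].
\]
Choose a disjoint subfamily $Q_{\varrho_j}(z_j)$ such that each $Q_{\varrho_i}(z_i)$ lies in some $Q_{5\varrho_j}(z_j)$ with $\varrho_i\le2\varrho_j$. On $Q_{\varrho_j}(z_j)\cap\OO_T$ we have $f\ge3^{-n-1}\ell$. The maximality of $\varrho_j$ and \eqref{dens} give
\[
\Sigma\le\sum_j2\varrho_j|\mu|(Q_{5\varrho_j}(z_j))\le c\,\ell\sum_j\varrho_j^{n+2}\le c\,\ell\,|\{f>\ell/c\}|,
\]
and \eqref{pk} follows again.

Multiply \eqref{pk} by $\la^{q-1}$ and integrate. For $p\ge2$ we have $\varsigma=1$ and $\ell=\la$, and we obtain the power $q+2-p$. For $\frac{2n}{n+1}<p\le2$ we have $\la^{1-p}\varsigma^{-1}=\la^{-p/2}$ and $\ell=\la^{((n+1)p-2n)/2}$, and we obtain the power $1+\frac{2q-p}{(n+1)p-2n}$. This proves \eqref{main2}.

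\emph{Step 4: optimality.} Given $s<s_q$, choose $q'<q''<q$, still satisfying the lower bounds assumed for $q$, such that $s':=s_{q'}>s$. Then $s'>\frac{n+2}{n+1}$. Let $U:=(1-|x|^j)_+^j(1-t^2)_+^j$, with $j$ so large that $U_t-\ddiv(|DU|^{p-2}DU)$ is bounded. For $z_0=(x_0,t_0)\in\OO_T$ and $\la\ge2$ put
\[
u(x,t):=\la r\,U\Big(\frac{x-x_0}r,\frac{t-t_0}{\la^{2-p}r^2}\Big).
\]
Its datum satisfies $|\mu|\le c\la^{p-1}r^{-1}\chi_{Q_r^\la(z_0)}$, and $\int|Du|^q\,dz=c\,r^{n+2}\la^{q+2-p}$.

Consider the cylinders $Q_{\varrho r}(z)$, with $\varrho$ dyadic, that meet $Q_r^\la(z_0)$. Bounding their $|\mu|$-measure and the measure of the set of their centers, we find
\[
\int[\M_1(\mu)]^{s'}dz\le cr^{n+2}\sum_\varrho\Big[\la^{p-1}\frac{\min\{\varrho,1\}^n\min\{\varrho^2,\la^{2-p}\}}{\varrho^{n+1}}\Big]^{s'}\max\{\varrho,1\}^n\max\{\varrho^2,\la^{2-p}\}.
\]
The summand is a power of $\varrho$ on each of the three intervals determined by $\varrho=1$ and $\varrho=\la^{(2-p)/2}$. It decays geometrically on the two outer ones. At the two break points it equals $\la^{2-p}$ times
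\[
\la^{s'+p-2}\ \text{ and }\ \la^{\frac{s'p}2}\quad(p\ge2),\qquad
\la^{(p-1)s'}\ \text{ and }\ \la^{\frac{s'((n+1)p-2n)+n(2-p)}2}\quad(p\le2).
\]
Each of these is at most $\la^{q'}$, by the definition of $s_{q'}$ and because $q'>\frac{n(2-p)}2$. Hence
\[
\int[\M_1(\mu)]^{s'}dz\le c\,r^{n+2}\la^{q'+2-p}\log\la .
\]
Take $r^{n+2}=\la^{-(q''+2-p)}$ and let $\la\to\infty$. Then $r\to0$ and $\la^{2-p}r^2\to0$, so $u$ is eventually supported in $\OO_T$. Moreover $\|\M_1(\mu)\|_{L^{s'}}\to0$ and $\|Du\|_{L^q}\to\infty$. Since $s<s'$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $z=(x,t)\in E_\la$ and $|\mu|(Q_r^\la(z))>\la r^{n+1}$.

For (1), let $f(x,t)$ be the supremum in the statement, extended by zero for $t\notin(0,T)$. Then
\[
\la r^{n+1}<r^{n-1}\int_{|s-t|<\la^{2-p}r^2}f(x,s)\,ds,
\]
so $\M_tf(z)>\la^{p-1}/2$. The maximal theorem in $L^{q/(p-1)}$ gives the bound for $\I_q(\mu)$.

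For (2), put $F:=\M_t\M_x|\mu|$, so that $\|F\|_{L^\gamma}\le c\|\mu\|_{L^\gamma}$ and $F(z)\ge\la^{p-1}/(cr)$. As in Hedberg's argument \cite{Hed}, H\"older's inequality gives $r^{n+2-\gamma}\le c\|\mu\|_{L^\gamma}^\gamma\la^{p-2-(p-1)\gamma}$. Therefore
\[
\la^{\frac{(n+1)p-n}{n+2-\gamma}}\le c\,\|\mu\|_{L^\gamma}^{\frac\gamma{n+2-\gamma}}F(z).
\]
We also have $\la^{p/2}\le c\sqrt T\,F(z)$. If $\la^{2-p}r^2\le T$, this follows from $F(z)\ge\la^{p-1}/(cr)$. Otherwise, averaging $|\mu|$ over $B_r(x)\times(t-T,t+T)$ gives $F(z)\ge\la r/(cT)$, which again suffices. Inserting either bound in the definition of $\I_q(\mu)$ and using \eqref{main} completes the proof. \qed

\end{document}
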